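# Lifetimes of metastable patterns in singularly perturbed state dependent delayed equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transient square waves of $\epsilon\dot x(t)=-x(t)+f(x(t-r))$, with monotone feedback $f$ and delay $r=1+\eta(\epsilon)R(x(t))$. Formal and numerical work of Pellegrin, Grotta-Ragazzo, Malta and Pakdaman predicted when these transients are metastable, that is, last for a time $\exp(c/\epsilon)$. We prove that transition layers exist for every size of the state dependence and have unique drift speeds. For $\eta$ proportional to $\epsilon$, we prove that metastability is equivalent to equality of the two speeds, and we determine $c$. In the case left open, $\eta=\epsilon^\alpha$ with $0<\alpha<1$, the outcome for symmetric equations depends on where $R$ is largest. If the maximum is attained at the plateaus of the wave, the transients are metastable. Otherwise, under a mild condition on $R$, they last for a time $\exp((c+o(1))/\epsilon^\alpha)$ with an explicit $c$. Two of the earlier predictions are false: metastability can occur when the delay does not depend on $\epsilon$, and an odd positive feedback does not require an even delay.

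**Key words:** metastability, state dependent delay, transition layer, comparison principle.

## 1 Introduction

For small $\epsilon>0$, the delay differential equation (DDE)
$$\epsilon\dot x(t)=-x(t)+f\big(x(t-r)\big),\qquad r=1+\eta(\epsilon)R(x(t)),\tag{1}$$
turns sign changes of the initial function into the jumps of a square wave. General background on such equations is in [13]. The long term dynamics have been studied through limiting profiles of periodic solutions [15] and, recently, through Morse decompositions for related classes of delays [2]. Our question is how long a transient square wave survives.

The closest work is that of Pellegrin, Grotta-Ragazzo, Malta and Pakdaman [18]. They introduced state dependent transition layer equations, with drift speeds $\rho^+$ and $\rho^-$ for ascending and descending jumps. Their simulations indicated that, for $\eta=\epsilon$, transients are metastable exactly when $\rho^+=\rho^-$. They left the case $\eta'(0)=+\infty$ undecided, and argued that there is no metastability when $\eta(0)\ne0$. The layers and the lifetimes in [18] are obtained numerically. We know of no later proof of metastability for (1) with nonconstant delay.

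We prove that criterion and go beyond it. For a plateau of length $\ell$, under the hypotheses stated in section 4, the lifetime is as follows.

| Scaling | Condition | Lifetime | Theorem |
|---|---|---|---|
| $\eta\log(1/\epsilon)\to0$ | $\rho^+\neq\rho^-$ | $\sim\ell/(\epsilon\lvert\rho^+-\rho^-\rvert)$ | 2 |
| $\eta\log(1/\epsilon)\to0$ | $\rho^+=\rho^-$ | $\ge\exp(c/(\epsilon+\eta))$ | 2 |
| $\eta=O(\epsilon)$ | $\rho^+=\rho^-$ | $\exp((\kappa\ell+o(1))/\epsilon)$ | 3 |
| $\eta=\epsilon^\alpha$, $0<\alpha<1$ | symmetry, $R$ not maximal at the plateaus | $\exp((c\ell+o(1))/\epsilon^\alpha)$ | 4 |
| any $\eta\le\eta_0$ | $\rho^+=\rho^-$, $R$ maximal at the plateaus | $\ge\exp(c/\epsilon)$ | 5 |

Section 2 recalls the constant delay case and the ideas we borrow. Section 3 treats the transition layers, section 4 the lifetimes, and section 5 the remaining questions. The longer proofs are in the appendices.

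We now fix the hypotheses. Let $I=[-a,b]$ with $a,b>0$, let $f\in C^2$ with $f(0)=0$, and let $R\in C^1$. We assume one of the following.

- **Positive feedback.** $f'>0$ on $I$, $f(-a)=-a$ and $f(b)=b$.
- **Negative feedback.** $f'<0$ on $I$, $f(-a)=b$ and $f(b)=-a$.

In both cases, $F=f\circ f$ has only the fixed points $-a,0,b$ in $I$, with $F'(0)>1$ and $F'(-a),F'(b)<1$. Equation (1) is *symmetric* if $f$ is odd and $R$ is even.

We take $0\le\eta\le1$ with $\eta\max_I|R|\le1/2$. Initial functions are Lipschitz maps $[-2,0]\to I$. The method of steps gives a unique solution, which stays in $I$. We may therefore modify $f$ and $R$ outside $I$ so that $f',1/f',f'',R,R'$ are bounded. Put
$$\mu=\eta/\epsilon,\quad M=1+\mu,\quad S=\mu R,\quad R_{\max}=\max_IR,\quad H=1+\mu\big(R_{\max}-\min\{R(-a),R(b)\}\big).$$
Positive constants $c,C$ never depend on $\epsilon$, $\eta$ or the index $n$. Note that $H\le CM\le C/\epsilon$.

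## 2 Metastability in DDEs with constant delay

When $R=0$, the jumps are described by the transition layers studied in [14, 5]. Exponentially long transients were found for piecewise constant feedback in [17] and for monotone feedback in [11, 10]. Asymptotics for the motion of the zeros are given in [10, 16]. Accordingly, we claim no novelty for the form of our exponent when $R=0$. The phenomenon parallels the slow motion of fronts in parabolic equations [4, 8]; see also [9].

We use several known ideas. Successive delay intervals are viewed as successive states of an extended system [1]. Positive feedback preserves order even when the delay depends on $x(t)$; see for instance [3]. The existence proof for layers follows the dilation method of Yagisita [19] and of Fang and Zhao [6]. Barriers built from displaced fronts go back to Fife and McLeod [7].

The additional difficulty here is that $\mu$ may tend to infinity, and the layers then degenerate. We obtain estimates uniform in $\mu$ by deforming the values of a layer, rather than adding a constant to it (Lemmas 1–3).

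## 3 Existence and drift speeds of transition layers

Both feedback types can be treated together. Let $\varsigma=\pm1$ be the sign of $f'$, and set
$$f_n(x)=\varsigma^nf(\varsigma^{n-1}x),\qquad S_n(x)=S(\varsigma^nx),\qquad I_n=\varsigma^nI=[A_n,B_n].$$
These sequences have period 2. Each $f_n$ maps $I_{n-1}$ increasingly onto $I_n$, and $f_2\circ f_1=F$. For a sequence $u=(u_n)$ of functions, define
$$\mathcal N_\rho[u]_n(s)=u_n'(s)+u_n(s)-f_n\Big(u_{n-1}\big(s+\rho-S_n(u_n(s))\big)\Big).$$
If $x$ solves (1), then $u_n(s)=\varsigma^nx(n+\epsilon s)$ satisfies $\mathcal N_0[u]_n(s)=0$ for $n+\epsilon s>0$. Replacing $u_n(s)$ by $u_n(s+n\rho)$ changes $\mathcal N_0$ into $\mathcal N_\rho$. We call this the frame of speed $\rho$.

We shall use the following **comparison principle**. Let $u,U$ be locally Lipschitz, with $u_{n-1}\le U_{n-1}$ and $\mathcal N_\rho[u]_n=0\le\mathcal N_\rho[U]_n$ almost everywhere. Then $U_n$ is a supersolution of the scalar ordinary differential equation
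$$v'=-v+f_n\big(u_{n-1}(s+\rho-S_n(v))\big),$$
which $u_n$ solves. Hence the inequality $u_n\le U_n$ propagates forward in $s$.

An *ascending layer* with speed $\rho^+$ is a 2-periodic sequence of nondecreasing functions $\phi^+_n$, going from $A_n$ to $B_n$, with $\mathcal N_{\rho^+}[\phi^+]=0$. A *descending layer* $\phi^-$, with speed $\rho^-$, goes monotonically from $B_n$ to $A_n$. We normalize $\phi_0^\pm(0)=0$.

For positive feedback this is the layer equation of [18]. For negative feedback, the system written in [18] evaluates $R$ on the delayed component. Substitution in (1) evaluates it on the component being differentiated, as we do.

**Theorem 1.** *For every $R$ and every $\mu\ge0$, ascending and descending layers exist, and their derivatives never vanish. They can be chosen independent of $n$ when $f_n$ and $S_n$ are. The speeds $\rho^\pm$ are unique and have the following properties.*

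1. *Replacing $S$ by $\tilde S$ changes each speed by at most $\max_I|S-\tilde S|$.*
2. *$\mu R_{\max}-H\le\rho^\pm\le\mu R_{\max}+C$.*
3. *$\rho^+=\rho^-$ if the feedback is negative or the equation is symmetric.*
4. *For positive feedback, $\rho^+/\mu\to\max_{[-a,0]}R$ and $\rho^-/\mu\to\max_{[0,b]}R$ as $\mu\to\infty$.*

The proof is in appendix A. We call (1) *balanced* when $\rho^+=\rho^-$.

For a plateau $E\in\{A,B\}$ and a speed $\rho$, put
$$\beta_n=f_n'(E_{n-1}),\quad\sigma_n=\rho-S_n(E_n),\quad\beta=\sqrt{\beta_0\beta_1}<1,\quad\sigma=\tfrac12(\sigma_0+\sigma_1),$$
$$\chi(z)=1+z-\beta e^{\sigma z}.\tag{2}$$
The function $\chi$ is concave, with $\chi(-1)<0<\chi(0)$. Let $\kappa_E$ be the smallest modulus of a real zero of $\chi$, minimized over $\rho=\rho^\pm$. Theorem 1 gives $|\sigma|\le CH$, and therefore
$$c/H\le\kappa_E<1.\tag{3}$$

## 4 Transition layers and metastability

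### 4.1 Lobes and their lifetime

The basic estimate says that an interval of constant sign is transported at the drift speeds for an exponentially long time. The error in position is of order
$$w=\eta+\epsilon H\log(1/\epsilon)+\epsilon\log^2(1/\epsilon).$$

**Proposition 1.** *Given $\xi>0$, there are $C$ and $\epsilon_0$ such that the following holds for $\epsilon\le\epsilon_0$. Let $x$ solve (1), with $x\le-\xi$ on $[t',t'']$, where $t'\ge-1$. Put*
$$J_n=\big[t'+n(1+\epsilon\rho^-)+Cw,\ \ t''+n(1+\epsilon\rho^+)-Cw\big].$$
*Let $0<\ell\le1$ and $N\le\exp(\kappa_A\ell/\epsilon)$, and suppose $J_0,\dots,J_N$ have length at least $\ell$. Then $\varsigma^nx<0$ on $J_n$ for $0\le n\le N$. Moreover, $|\varsigma^nx-A_n|\le C\epsilon^3$ on $J_n$ for $C\log(1/\epsilon)\le n\le N$.*

The proof is in appendix B. The reflection $x\mapsto-x$ gives the same statement for $x\ge\xi$, with $B$ in place of $A$ and with $\rho^\pm$ exchanged.

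Consider a family of solutions $x_\epsilon$. An interval $(t',t'')$ with $t'\ge-1$ is a *lobe* if $x_\epsilon$ has a fixed sign, and is bounded away from zero as $\epsilon\to0$, on each compact subinterval. For instance, the intervals of constant sign of a fixed initial function in $[-1,0]$ are lobes.

Fix three consecutive lobes $(t_{j-1},t_j)$, $j=1,2,3$, with alternating signs and lengths $\ell_j\le1$. Write $\kappa_j=\kappa_A$ for a negative lobe and $\kappa_j=\kappa_B$ for a positive one. The *lifetime* $T_\epsilon$ is the first integer $n\ge0$ such that $x_\epsilon$ has no zero in
$$\Big[\frac{t_0+t_1}2,\frac{t_2+t_3}2\Big]+n\Big(1+\epsilon\,\frac{\rho^++\rho^-}2\Big).\tag{4}$$
The endpoints of (4) are the transported midpoints of the two outer lobes. Metastability means $T_\epsilon\ge e^{c/\epsilon}$ for small $\epsilon$.

**Theorem 2.** *Suppose $\eta\log(1/\epsilon)\to0$.*

*(a) If (1) is balanced, in particular for any negative feedback, then*
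$$\log T_\epsilon\ \ge\ (1-o(1))\,\frac{\min_j\kappa_j\ell_j}{\epsilon}\ \ge\ \frac{c}{\epsilon+\eta}.$$

*(b) Suppose $\Delta=|\rho^+-\rho^-|>0$ and $(\epsilon+\eta)\log\Delta\to0$. Let the middle lobe have the sign of $\rho^+-\rho^-$. Then $T_\epsilon\sim\ell_2/(\epsilon\Delta)$, and $x_\epsilon$ has no zero after time $C/(\epsilon\Delta)$.*

*Proof.* Here $w\to0$. Apply Proposition 1 to compact subintervals that nearly fill the three lobes. In case (a) the transported intervals keep their lengths. So (4) contains points of both signs for as long as Proposition 1 applies. The second inequality follows from (3).

In case (b) the feedback is positive, and $\log(1/(\epsilon\Delta))=o(\kappa_j/\epsilon)$. So Proposition 1 applies up to any fixed multiple of $1/(\epsilon\Delta)$, with any small fixed $\ell$. At each step the middle interval shrinks by $\epsilon\Delta$ and the outer ones grow by $\epsilon\Delta$.

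Fix $\zeta>0$. The middle interval survives up to step $(\ell_2-\zeta)/(\epsilon\Delta)$. By step $(\ell_2+\zeta)/(\epsilon\Delta)$ the outer intervals overlap and cover (4). By step $3/(\epsilon\Delta)$ they are longer than the largest delay, and the sign of the solution can no longer change. ∎

We prove a matching upper bound in two regimes.

- **(I)** $\eta=O(\epsilon)$, and (1) is balanced.
- **(II)** $\eta=\epsilon^\alpha$ with $0<\alpha<1$, (1) is symmetric, and $R(b)<R_{\max}$. In addition, either $R(0)<R_{\max}$ or $R$ is nonincreasing on some interval $[0,x_0]$.

The last condition in (II) holds for every real analytic even $R$. We say that the middle lobe is the *weakest* if
$$\limsup_{\epsilon\to0}\ \kappa_2\ell_2/\min\{\kappa_1\ell_1,\kappa_3\ell_3\}<1.$$

**Proposition 2.** *Assume (I) or (II), and let the middle lobe be the weakest. For every $\zeta>0$ and all small $\epsilon$, there is $n\le\exp(\kappa_2(\ell_2+\zeta)/\epsilon)$ such that $x_\epsilon$ has no zero in $[t_0+\zeta,t_3-\zeta]+n(1+\epsilon\rho^+)$.*

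The proof is in appendix C.

### 4.2 Case $\eta(0)=0$ and $\eta'(0)<+\infty$

Theorem 2(a) and Proposition 2 give the exact exponent.

**Theorem 3.** *Under (I), if the middle lobe is the weakest, then*
$$\epsilon\log T_\epsilon=\kappa_2\ell_2+o(1).$$

For $\eta=\mu\epsilon$ with $\mu$ fixed, Theorem 2 shows that metastability is equivalent to $\rho^+=\rho^-$. This is the criterion proposed in [18]. We can also determine the whole transient time measured there.

**Corollary.** *Let the feedback be positive, let $\eta=\mu\epsilon$ with $\mu$ fixed, and let (1) be balanced. Fix an initial function that is positive on $(t',t'')$ and negative on $[-1,t')\cup(t'',0]$, where $-1<t'<t''<0$. Put $\ell=t''-t'$. If $\kappa_B\ell\ne\kappa_A(1-\ell)$, the last zero of the solution occurs at time*
$$\exp\Big(\frac{\min\{\kappa_B\ell,\ \kappa_A(1-\ell)\}+o(1)}{\epsilon}\Big).$$

*Proof.* By variation of constants, the lobes in $(-1,2)$ follow the 1-periodic extension of the initial sign pattern. Take the weaker type as the middle lobe. Theorem 2(a) gives the lower bound. The interval in Proposition 2 is longer than the largest delay, so no zero occurs after it. ∎

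### 4.3 Case $\eta(0)=0$ and $\eta'(0)=+\infty$

**Theorem 4.** *Under (II), if $\ell_2<\min\{\ell_1,\ell_3\}$, then*
$$\lim_{\epsilon\to0}\epsilon^\alpha\log T_\epsilon=\frac{\ell_2\,\log(1/|f'(b)|)}{R_{\max}-R(b)}.$$

*Proof.* The two plateaus have the same function (2), with $\beta=|f'(b)|$. By Theorem 1(2) and inequality (6) below, $\sigma=\mu(R_{\max}-R(b))+O(1)\to\infty$. The negative zero of $\chi$ is at most $-(1-\beta)$. The positive zero is asymptotic to $\log(1/\beta)/\sigma$, so it equals $\kappa_A=\kappa_B$. Now apply Theorem 2(a) and Proposition 2. ∎

The example left undecided in [18] is $f(x)=-\frac12\arctan5x$ with $r=1+\epsilon^{1/2}\cos x$. For this equation,
$$\log T_\epsilon\sim\frac{\ell_2\log(1/|f'(b)|)}{(1-\cos b)\sqrt\epsilon}.$$
These transients outlast every power of $1/\epsilon$, but they are not metastable. The next theorem covers the complementary symmetric case $R(b)=R_{\max}$.

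### 4.4 Case $\eta(0)\ne0$

**Theorem 5.** *Suppose $R(-a)=R(b)=R_{\max}$, and that the feedback is negative or (1) is symmetric. Fix an initial function with three consecutive lobes of alternating signs in $[-1,0]$. There are $\eta_0,\epsilon_0,c>0$ such that*
$$T_\epsilon\ge e^{c/\epsilon}\qquad\text{for all }0<\epsilon\le\epsilon_0\text{ and }0\le\eta\le\eta_0.$$

*Proof.* Here $H=1$. Thus $\kappa_A,\kappa_B\ge c$, and $w=\eta+O(\epsilon\log^2(1/\epsilon))$. Apply Proposition 1 to the middle halves of the lobes, with $\eta_0$ and $\epsilon_0$ so small that $Cw\le\min_j\ell_j/8$. ∎

For example, $f(x)=\pm\frac12\arctan5x$ with the $\epsilon$-independent delay $r=1+\eta_0x^2$ has metastable square waves of full amplitude. This disproves the general claim in [18] that $\eta(0)\ne0$ excludes metastability. The argument there rests on an estimate from [15] that limits how many large oscillations fit in one delay interval. That estimate does not limit how long a fixed number of them can last.

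### 4.5 Metastability induced by state dependent delay

**Theorem 6.** *Let the feedback be positive and $\eta=\epsilon$.*

*(a) Suppose $\max_{[-a,0]}R<\max_{[0,b]}R$ and $\min_{[-a,0]}R<\min_{[0,b]}R$, as for $R(x)=x$. Then the delay $1+\epsilon\lambda R(x)$ produces metastability for some $\lambda\in\mathbb R$.*

*(b) If $f$ is odd, there is a nonzero odd polynomial $R$, of degree at most three, that produces metastability.*

*Proof.* The difference $\rho^+-\rho^-$ is continuous in $S$ by Theorem 1(1). By Theorem 2(a), it suffices to find a zero of this difference.

In (a), Theorem 1(4), applied to $R$ and to $-R$, shows that the difference is negative as $\lambda\to+\infty$ and positive as $\lambda\to-\infty$.

In (b), take $R_\theta(x)=x\cos\theta+x^3\sin\theta$. The reflection $x\mapsto-x$ exchanges the two speeds and takes $R_0$ to $R_\pi$. So the difference vanishes for some $\theta\in[0,\pi]$. ∎

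Part (a) was observed numerically for one feedback in [18]. It holds for all positive feedbacks, including all those that are unbalanced at constant delay. Part (b) disproves the assertion in [18] that an odd positive feedback requires an even delay.

## 5 Discussion and conclusion

The two drift speeds decide whether a lobe shrinks steadily. When they agree, the characteristic function (2) sets the lifetime.

The exponent in Theorem 4 has a simple interpretation. During one delay, a small disturbance of a plateau is damped by $|f'(b)|$ and moves by about $\eta(R_{\max}-R(b))$ relative to the jumps. The exponent measures its total damping across the lobe. If $R$ is largest at the plateaus, the relative motion is only $O(\epsilon)$, even for fixed $\eta$. This explains Theorem 5.

Several questions remain. For balanced equations with $\eta/\epsilon\to\infty$, we prove upper bounds only under (II). We do not treat ties between weakest lobes, or large fixed $\eta$. When $\eta=o(\epsilon)$ and $f$ is odd, we do not determine the order of $\rho^+-\rho^-$ for a given noneven $R$.

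## A Proof of Theorem 1

Let $d_n(x)$ denote the distance from $x$ to the endpoints of $I_n$.

### A.1 Deforming a monotone profile

**Lemma 1.** *There are $q>1$ and $K$ with the following property. For every small $\tau>0$ there is a 2-periodic sequence $G_n\in C^1(I_n)$, negative at the endpoints, such that*
$$f_n'\,G_{n-1}>\max\{G_n\circ f_n,\ q\,G_n\circ f_n\}\quad\text{on }I_{n-1}.$$
*These functions are bounded in $C^1$ uniformly in $\tau$, and $\lim_{\tau\to0}G_n\ge c\,d_n^K$.*

*Proof.* The function $Q(x)=(x+a)^a(b-x)^b$ increases on $[-a,0]$ and decreases on $[0,b]$. The ratio $Q\circ F/Q$ extends continuously to $I$. It equals 1 at 0 and is smaller than 1 elsewhere.

Since $F'>0$ and $F'(0)>1$, a large power $G$ of $Q$ is $C^1$ and satisfies $F'G\ge q^3G\circ F$ for some $q>1$. Decrease $q$ so that $qF'<1$ at $-a$ and $b$. Define
$$G_0=G-\tau,\qquad G_1\circ f_1=f_1'\,(G/q-q\tau).$$
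The inequality for $n=1$ is immediate. For $n=2$ and $j\in\{1,q\}$, we need
$$\big(F'G/q-j\,G\circ F\big)+\tau\,(j-qF')>0.$$
The first term is nonnegative, and positive inside $I$. The second is positive near the endpoints. So the sum is positive for small $\tau$. ∎

Fix one such $\tau$, and let $g_n$ be a large multiple of $-G_n$. Then $g_n>0$ at the endpoints, and
$$g_n\circ f_n-f_n'\,g_{n-1}\ge4.$$
Put $\Gamma=\max_n\max|g_n'|$.

Let $v_n:\mathbb R\to I_n$ be monotone Lipschitz functions. Use the upper sign if they are all nondecreasing and the lower sign if they are all nonincreasing. Define
$$v_n^\delta(s)=h_n(v_n(\vartheta s)),\qquad h_n=\mathrm{id}+\delta g_n,\qquad\vartheta=1\pm3\Gamma\delta.$$

**Lemma 2.** *Suppose $\mathcal N_\rho[v]\ge-\mathcal E$, where $\mathcal E_n(s)\ge0$. If $0<\delta\le c$ and $\pm(\rho-\rho')\ge C(M+|\rho|)\delta$, then*
$$\mathcal N_{\rho'}[v^\delta]_n(s)\ge3\delta-2\mathcal E_n(\vartheta s).$$

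*Proof.* Put $x=v_n(\vartheta s)$, $y=v_{n-1}(\vartheta s+\rho-S_n(x))$ and $\Phi=f_n(y)-x$. The hypothesis on $\rho'$ gives
$$\pm\vartheta\big(\rho'-S_n(h_n(x))\big)\le\pm\big(\rho-S_n(x)\big).$$
By monotonicity, the delayed value of $v^\delta_{n-1}$ is at most $h_{n-1}(y)$. Next,
$$f_n(h_{n-1}(y))-h_n(x)\le\Phi+\delta\big(g_n(f_n(y))-g_n(x)-4\big)+C\delta^2\le\Phi+\Gamma\delta|\Phi|-3\delta.$$
The map $\Phi\mapsto\Phi+\Gamma\delta|\Phi|$ is increasing, and $\Phi\le v_n'+\mathcal E_n$ at $\vartheta s$. So the right side is at most $v_n'+\Gamma\delta|v_n'|+2\mathcal E_n-3\delta$. Finally, the choice of $\vartheta$ gives $(v_n^\delta)'\ge v_n'+\Gamma\delta|v_n'|$. ∎

### A.2 Existence

By reflection, it suffices to construct an ascending layer. All sequences in this construction can be taken independent of $n$ when $f_n$ and $S_n$ are. Maxima and minima of $S$ are taken over $I$.

Choose 2-periodic levels $A_n<\xi_n^-<0<\xi_n^+<B_n$ with $f_n(\xi^-_{n-1})<\xi_n^-$ and $f_n(\xi^+_{n-1})>\xi_n^+$. Choose $C_0$ with $f_n(\xi^+_{n-1})-(a+b)e^{-C_0}\ge\xi_n^+$. For small $\gamma>0$, put
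$$s_-=\gamma^{-1}\min S,\qquad s_+=C_0+\gamma^{-1}(\max S+C_0).$$
Consider the 2-periodic sequences of nondecreasing $(a+b)$-Lipschitz maps $u_n:\mathbb R\to I_n$ with $u_n(s_-)\le\xi_n^-$ and $u_n(s_+)\ge\xi_n^+$. They form a nonempty complete lattice.

Send $u$ to the sequence of minimal $I_n$-valued solutions on $\mathbb R$ of
$$v_n'=-v_n+f_n\big(u_{n-1}((1+\gamma)s-S_n(v_n))\big).$$
The minimal solution is the limit of the solutions that start from $A_n$ at times tending to $-\infty$. It depends monotonically on $u$. It is nondecreasing, because the right side is nondecreasing in $s$.

For $s\le s_-$ the delayed argument is at most $s_-$, so $v_n(s_-)\le\xi_n^-$. For $s\ge s_+-C_0$ it is at least $s_+$, so $v_n(s_+)\ge\xi_n^+$. The map therefore preserves the lattice, and Tarski's theorem gives a fixed point $u$.

Choose $p^-<p^+$ in $[s_-,s_+]$ with $u_0(p^\pm)=\xi_0^\pm$. Along a sequence $\gamma\to0$, we have $\gamma p^\pm\to r^\pm$ and $u_n(\cdot+p^\pm)\to v_n^\pm$ locally uniformly. The limits satisfy
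$$\mathcal N_{r^\pm}[v^\pm]=0,\qquad r^-\le r^+\le\max S+C_0.$$
Their values at $\pm\infty$ are $A_n$, $0$ or $B_n$.

Suppose neither is a layer. Then $v^-$ goes from $A_n$ to 0, and $v^+$ goes from 0 to $B_n$. Fix $1<\lambda<|f'(0)|$. Since $r^-\le r^+$, one of the following two cases occurs.

- If $r^--S(0)\le1$, put $y=-v_0^--v_1^-$ and take $h$ slightly above 1. Here $y>0$, since $y'+y\ge0$ and $y(-\infty)>0$.
- If $r^+-S(0)\ge1$, put $y=v_0^++v_1^+$ and take $h$ slightly below 1. Again $y>0$: at a last zero $s_0$, the equation would give $y(s_0+r^+-S(0))=0$.

In either case, $y'+y\ge\lambda y(\cdot+h)$ on a half-line. So $Y=e^sy$ satisfies $Y'\ge kY(\cdot+h)$, where $k=\lambda e^{-h}$ and $khe>1$.

The classical $1/e$ argument [12] now gives a contradiction. We have $Y'/Y\ge k$ on a half-line. If $Y'/Y\ge m$ on a half-line, then $Y'/Y\ge ke^{mh}\ge(khe)m$ on a smaller one. So $Y'/Y$ exceeds any given constant on some half-line. But integration gives $Y(s+h/2)\ge(kh/2)Y(s+h)$, which is incompatible with this.

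Hence an ascending layer exists, with speed at most $\max S+C_0$.

### A.3 Properties

Constants $C'$ in this subsection may depend on $\mu$. For a layer with speed $\rho$, write
$$s^*=s+\rho-S_n(\phi_n(s)),\qquad s^{**}=s^*+\rho-S_{n-1}(\phi_{n-1}(s^*)),\qquad k_n(s)=(f_n\circ\phi_{n-1})'(s^*).$$
Differentiating the layer equation gives
$$\phi_n''=-\phi_n'+k_n\big(1-S_n'(\phi_n)\phi_n'\big).\tag{5}$$
We argue for an ascending layer, with $\sigma_n$ and $\sigma$ referring to the plateau $A$.

*Strict monotonicity.* By (5), $\phi_n''\ge-C'\phi_n'$. So a zero of $\phi_n'$ forces $\phi_n=A_n$ on a left half-line, and the equation then forces the same for every $n$. Let $s_n$ be the last point where $\phi_n=A_n$. The equation gives $s_n+\sigma_n\le s_{n-1}$. Hence $y_n(t)=\phi_n(s_n+t)-A_n$ satisfies $y_n'\le C'(y_n+y_{n-1})$ and $y_n(0)=0$. Gronwall's inequality gives $y_n\equiv0$, a contradiction.

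*Uniqueness of the speed, and (1).* Let $\tilde\phi$ be an ascending layer for $\tilde S$ with speed $\tilde\rho$. Suppose $\gamma=\tilde\rho-\rho-\max_I|S-\tilde S|>0$. Then $\mathcal N_{\rho+\gamma}[\tilde\phi]\ge0$. For small $\delta$, Lemma 2 gives $\mathcal N_\rho[\tilde\phi^\delta]>0$.

The limits of $\tilde\phi^\delta$ at $\pm\infty$ lie strictly above those of $\phi$. So some translate of $\tilde\phi^\delta$ lies above $\phi$ and touches it at a finite point. At that point its residual is at most that of $\phi$, which is zero. This is a contradiction. Exchanging the two layers proves (1), and uniqueness is the case $\tilde S=S$.

*Proof of (2).* It remains to show that $\sigma>0$. Put $y=\phi_0+a$. Since $\phi_n(s)<f_n(\phi_{n-1}(s^*))$, there is $\beta'<1$ such that, near $-\infty$,
$$y(s)\le\beta'y(s^{**}),\qquad s^{**}-s=2\sigma+O(y(s^{**})).$$
If $\sigma\le0$, then $\phi_0'\to0$ gives $y(s^{**})-y(s)=o(y(s^{**}))$, a contradiction. By reflection, a descending layer has $\sigma>0$ at the plateau $B$.

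*Proof of (3).* For negative feedback, $(-\phi^+_{n+1})$ is a descending layer with speed $\rho^+$. In the symmetric case, so is $(-\phi_n^+)$.

*Proof of (4).* Suppose $f_n$ and $S_n$ do not depend on $n$, and write them as $f$ and $S$. If $\phi(s)\le0$, then $f(\phi(s^*))>\phi(s)\ge f(\phi(s))$, so $s^*>s$. Thus
$$\rho^+\ge\max_{[-a,0]}S.\tag{6}$$
Conversely, fix $\xi=\phi(s_1)\in(0,b)$, and suppose $h=\rho^+-\max_{[-a,\xi]}S>0$. On $[s_1-h,s_1]$ we have $\phi'\ge-\phi+f(\xi)$. Hence $\xi\ge f(\xi)-(a+b)e^{-h}$, which bounds $h$ independently of $\mu$. Divide by $\mu$, let $\mu\to\infty$, and then let $\xi\to0$. Reflection gives the statement for $\rho^-$. ∎

## B Proof of Proposition 1

### B.1 Uniform width of the layers

**Lemma 3.** *Every layer satisfies $|\phi_n'|\ge c\,d_n(\phi_n)^K/M$.*

*Proof.* Take $\phi$ ascending, and take $G_n$ from Lemma 1. The quotient $G_n(\phi_n)/\phi_n'$ is negative near $\pm\infty$. So it attains a positive maximum $1/\lambda$, at some $(n,s)$.

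Put $x=\phi_n(s)$ and $y=\phi_{n-1}(s^*)$. At this point,
$$\phi_n'=\lambda G_n(x),\qquad\phi_n''=\lambda G_n'(x)\phi_n',\qquad f_n(y)=x+\lambda G_n(x).$$
Moreover,
$$k_n\ge\lambda f_n'(y)G_{n-1}(y)\ge q\lambda G_n(f_n(y))\ge q(1-C\lambda)\phi_n'.$$
If $\lambda M$ is small, substitution in (5) yields $1+C\lambda\ge q(1-C\lambda M)$. Hence $\lambda M\ge c$, uniformly in $\tau$. Let $\tau\to0$. ∎

**Lemma 4.** *Given a small $\xi>0$, there are $C$ and $\nu\in(0,1)$ with the following property. Let $\rho\in\{\rho^+,\rho^-\}$, and let $u_n:\mathbb R\to I_n$ satisfy $\mathcal N_\rho[u]_n=0$ for $n\ge1$. If $u_0\le-\xi$ on a possibly unbounded interval $[s',s'']$, then*
$$u_n<0\quad\text{and}\quad u_n\le A_n+C\nu^n\qquad\text{on }[s'+L_n,\ s''-L_n],$$
*where $L_n=C(M+Hn+n^2)$.*

*Proof.* Let $Y_n=f_n\circ\dots\circ f_1\big(-\xi(1+2^{-n})/2\big)$, with $Y_0=-\xi$. Then $Y_n<0$, $Y_n-A_n\le C\nu^n$, and $Y_n-f_n(Y_{n-1})\ge e^{-Cn}$. By Theorem 1(2),
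$$-H\le\rho-S_n(x)\le CH+CM(x-A_n)\qquad(x\in I_n).$$

Suppose $u_{n-1}\le Y_{n-1}$ on $[p,p']$. On $[p+H,p'-CM]$ we have $u_n'\le-u_n+f_n(Y_{n-1})$. So $u_n\le Y_n$ at $p+H+Cn$. After that point, $u_n$ cannot cross $Y_n$ upward before $p'-C(H+M\nu^n)$, because its derivative at such a crossing would be negative.

Summing these losses gives $L_n$. If the final interval is nonempty and $C$ is large, each intermediate interval is long enough for the argument. ∎

By Lemma 3, $|\phi_0|\ge\xi$ for $|s|\ge CM$. Apply Lemma 4 and its reflection to the layers themselves, and use the layer equation to bound the derivative. For all $j\ge1$, this gives
$$d_n(\phi_n(s))+|\phi_n'(s)|\le C\nu^j\qquad\text{for }|s|\ge C(M+Hj+j^2).\tag{7}$$
In particular, $|s\phi_n'(s)|\le CM$ on $\mathbb R$.

Choose an even $n_0=O(\log(1/\epsilon))$ such that the bounds $C\nu^{n_0}$ above are at most $\epsilon^7$. Let $L$ be a large fixed multiple of $w/\epsilon$. We can arrange that
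$$|\rho^\pm|+\sup|S|+10\le L/4,\qquad d_n(\phi_n)+|\phi_n'|\le\epsilon^7\ \text{ for }|s|\ge L/2,\tag{8}$$
and that $L_{n_0}+n_0|\rho^+-\rho^-|\le L$.

### B.2 A barrier for one jump

For sequences $v$ and $W$, the mean value theorem gives
$$\mathcal N_{\rho'}[v+W]_n-\mathcal N_{\rho'}[v]_n=W_n'+W_n-\tilde\beta\big(W_{n-1}(\tilde s)+v_{n-1}(\tilde s)-v_{n-1}(\hat s)\big).\tag{9}$$
Here $\hat s$ and $\tilde s$ are the delayed arguments for $v$ and $v+W$, so $|\tilde s-\hat s|\le CM|W_n(s)|$. The factor $\tilde\beta$ is a value of $f_n'$ between the two delayed values.

Near a plateau $E$ this formula simplifies. Suppose that:

- $\rho'=\rho+O(\epsilon^2)$;
- $v_n(s)-E_n$ and $W_n(s)$ are $O(\epsilon^3)$;
- $v_{n-1}-E_{n-1}$, $v_{n-1}'$ and $W_{n-1}$ are $O(\epsilon^3)$ within distance 1 of $s+\sigma_n$.

Since $M\le C/\epsilon$, the right side of (9) then equals
$$W_n'(s)+(1+O(\epsilon^2))W_n(s)-(\beta_n+O(\epsilon^3))\,W_{n-1}\big(s+\sigma_n+O(\epsilon^2)\big).\tag{10}$$
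Put $\tau_n=(\sigma_n-\sigma)/2$. Then $|\tau_n|\le L/8$, and
$$\sigma_n+\tau_{n-1}=\tau_n+\sigma,\qquad\beta_n\sqrt{\beta_{n-1}}=\beta\sqrt{\beta_n}.\tag{11}$$

In the rest of this appendix the plateau is $A$. For $0<\delta\le\epsilon^5$, define
$$\delta_n=\max\{\delta,\ \epsilon^5(1+\epsilon^2)^{-n}\},\qquad z=(1-\epsilon)\kappa_A,\qquad D=5L+z^{-1}\log(1/\delta),$$
$$Z_n=A_n+\sqrt{\beta_n}\,\epsilon^3,\qquad W_n(s)=\sqrt{\beta_n}\,\epsilon^3\delta_n\exp\big(z(\mp(s+\tau_n)-4L)\big).$$
The upper sign refers to the ascending jump. By (11), $f_n(Z_{n-1})\le Z_n$, so the constants $Z_n$ form a supersolution.

**Lemma 5.** *Let $v$ be $\phi^\pm$, possibly reparametrized by maps that are $o(1)$-close to the identity in the Lipschitz norm and uniformly. Suppose $\mathcal N_{\bar\rho}[v]\ge-\mathcal E$, with $\mathcal E\ge0$ and $|\bar\rho-\rho^\pm|\le\epsilon^2$. For a large constant $C_1$, put*
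$$V_n^\pm=v_n^{\delta_n}+W_n,\qquad\rho_n^\pm=\bar\rho\mp C_1M\delta_n.$$

*(a) $\mathcal N_{\rho_n^\pm}[V^\pm]_n(s)\ge\delta_n-2\mathcal E_n(\vartheta s)$ wherever $\mp s\le3L$ or $V_n^\pm(s)\le Z_n$.*

*(b) $V_n^\pm<Z_n$ for $L\le\mp s\le3L$, and $V_n^\pm>Z_n$ for $\mp s\ge D$.*

*(c) $V_n^\pm\ge A_n+c\delta_n$ everywhere, and $V_n^\pm\ge B_n+c\delta_n-C\epsilon^7$ for $\pm s\ge L$. Also $V_n^\pm>B_n$ near $\pm\infty$.*

*Proof.* Parts (b) and (c) follow from (8) and the positivity of $g_n$ at the endpoints.

For (a), note that $|\partial_\delta v^\delta|\le CM$ by (7), and $0\le\delta_{n-1}-\delta_n\le\epsilon^2\delta_n$. Lemma 2 therefore shows that the sequence $(v_n^{\delta_n})$ has residual at least $3\delta_n-C\epsilon\delta_n-2\mathcal E_n$.

If $\mp s\le3L$, then $W_n$, $W_n'$ and the delayed value of $W_{n-1}$ are $O(\epsilon^3\delta_n)$. By (9), adding $W$ changes the residual by $O(\epsilon^2\delta_n)$.

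If $\mp s\ge3L$ and $V_n^\pm(s)\le Z_n$, then $W_n(s)\le C\epsilon^3$. Concavity of $\chi$ gives $\chi(\mp z)\ge\epsilon(1-\beta)$, and in particular $\beta e^{\mp z\sigma}\le2$. So (10) applies. By (11), adding $W$ changes the residual by
$$\big(\chi(\mp z)+O(\epsilon^2)\big)W_n(s)\ge0.\qquad∎$$

### B.3 Joining two jumps

We first extend the solution to the whole line. Enlarge $u_0$ to a Lipschitz map $\mathbb R\to I$ that equals $b$ for $\epsilon s\le-1+\eta\max_I|R|$ and is unchanged for $\epsilon s\ge-1+\epsilon L$. For $n\ge1$, take $u_n=B_n$ for $s\le-n/\epsilon$, and continue it by $\mathcal N_0[u]_n=0$.

The new sequence solves the equations on all of $\mathbb R$. By comparison, it lies above the original one. So it suffices to bound it from above. Put $s'=t'/\epsilon+L$ and $s''=t''/\epsilon$.

Lemma 4 gives the required sign for $n\le n_0$. It also gives
$$u_{n_0}\le A_0+\epsilon^7\quad\text{on }[s'+n_0\rho^-+L,\ s''+n_0\rho^+-L].$$
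Apply Lemma 5 with $v=\phi^\pm$, $\bar\rho=\rho^\pm$ and $\mathcal E=0$. Set
$$p_0^-=s'+n_0\rho^-+2L,\qquad p_0^+=s''+n_0\rho^+-2L,\qquad p_n^\pm=p_{n-1}^\pm+\rho_n^\pm.$$
As long as $p_n^+-p_n^-\ge D+3L$, define
$$U_n(s)=\begin{cases}V_n^-(s-p_n^-),&s\le p_n^-+2L,\\ \min\{V_n^-(s-p_n^-),\ Z_n,\ V_n^+(s-p_n^+)\},&p_n^-+2L\le s\le p_n^+-2L,\\ V_n^+(s-p_n^+),&s\ge p_n^+-2L.\end{cases}\tag{12}$$

By Lemma 5(b), adjacent formulas agree within distance $L$ of each junction. By (8), passing to the delayed argument changes the position relative to either jump by less than $L$. So at each point one formula describes both $U_n$ and the delayed value of $U_{n-1}$. A minimum of supersolutions is a supersolution, and Lemma 5(a) gives $\mathcal N_0[U]\ge0$.

By Lemma 5(c), $u_{n_0}\le U_0$, and $U_n>B_n$ near $-\infty$. Comparison gives $u_{n_0+n}\le U_n$. In particular,
$$u_{n_0+n}\le Z_n\quad\text{on }[p_n^-+L,\ p_n^+-L].\tag{13}$$

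Take $\delta=\epsilon^5\exp(-\kappa_A\ell/\epsilon)$. By (3), $D\le\ell/\epsilon+CL$. For $n\le N$,
$$|p_n^\pm-p_0^\pm-n\rho^\pm|\le C_1M(n\delta+\epsilon^3)\le1.$$
If the constant in the definition of $J_n$ is large, the condition $p_n^+-p_n^-\ge D+3L$ holds throughout. Then (13) proves the proposition. ∎

## C Proof of Proposition 2

By reflection, we may assume that the middle lobe is positive. Write $\rho=\rho^+=\rho^-$. We modify one jump of the barrier (12) so that it advances into the middle lobe.

Unless stated otherwise, $\chi,\beta_n,\sigma_n,\tau_n$ now refer to the plateau $B$. Let $z_B$ be a zero of $\chi$ with $|z_B|=\kappa_B$. Let $\pm$ be its sign, and put $\phi=\phi^\pm$. Given $s_0$, define
$$P_n=\{s:\pm(s+\tau_n-s_0)\ge0\},$$
$$X_n=\{s:\pm(s+\tau_n-s_0)\ge1\ \text{ or }\ \pm(s^*+\tau_{n-1}-s_0)\ge1\}.$$

### C.1 A change of time along the layer

**Lemma 6.** *There are $s_0$ with $0\le\pm s_0\le2L$, a number $\Lambda\ge1/\epsilon$ with $\log\Lambda=o(\kappa_B/\epsilon)$, and a 2-periodic sequence of Lipschitz functions $m_n\ge0$ with $m_n+|m_n'|\le\Lambda$, such that:*

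*(a) $B_n-\phi_n$ and $\phi_n'$ are $O(\epsilon^3)$ within distance 2 of $P_n\cup(P_{n+1}+\sigma_{n+1})$;*

*(b) for almost every $s\notin X_n$,*
$$\mathcal G_n(s):=-|\phi_n'|\,m_n'+|k_n|\big(m_{n-1}(s^*)-m_n(s)-1\big)\ge-\epsilon^3.$$

*Proof under (I).* Constants may now depend on the bound for $\mu$, and $L=O(\log^2(1/\epsilon))$. We first show that both layers satisfy
$$s^{**}-s\ge c,\qquad|\phi_n'(s)|\ge ce^{-C|s|}.\tag{14}$$

Suppose $s^{**}\le s$ for the ascending layer. Put $x=\phi_n^+(s)$ and $y=\phi^+_{n-1}(s^*)$. Strict monotonicity gives $x<f_n(y)$ and $y<f_{n-1}(x)$.

Choose $t,t'$ with $\phi_n^-(t)=x$ and $\phi_{n-1}^-(t')=y$. The derivatives of $\phi^-$ are negative at these points, so its equations give
$$t+\rho-S_n(x)>t',\qquad t'+\rho-S_{n-1}(y)>t.$$
Adding these yields $s^{**}-s>0$, a contradiction. The descending layer is treated by reflection.

The limits of $s^{**}-s$ at $\pm\infty$ are the values of $2\sigma$ at the two plateaus. Both are positive by A.3, since the speeds agree. By (7) and Theorem 1(1), the normalized layers of balanced equations with bounded $\mu$ form a compact set for uniform convergence. This proves the first bound in (14).

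For the second, let $y_n$ be the distance from $\phi_n$ to its limit at $+\infty$. Then $y_n'\ge-y_n$, so $y_n\ge ce^{-s}$ for $s\ge0$.

If instead $y_n$ is the distance to the limit at $-\infty$, then $y_n'+y_n\ge c\,y_{n-1}(s^*)$. The map $s\mapsto s^*$ is uniformly Lipschitz. Integration over $[s-h,s]$ therefore gives $y_n(s)\ge ch\,y_{n-1}(s^*-Ch)$. Use this twice, with $h$ small and fixed. The first bound in (14) gives $y_n(s)\ge c\,y_n(s+c)$, and hence $y_n\ge ce^{-C|s|}$ for $s\le0$. Lemma 3 completes the proof of (14).

Take $s_0=\pm2L$. Then (a) follows from (8), and $X_n$ contains $\{\pm s\ge3L\}$.

*Suppose $z_B>0$.* Put $\Theta_n(s)=s+s^*$. Then $|\Theta_n'|\le C$, and $\Theta_{n-1}(s^*)-\Theta_n(s)\ge c$ by (14). Define
$$m_n=\exp\big(\lambda\min\{(\Theta_n+3L)_+,\ 10L\}\big).$$
Where $\Theta_n<-3L$, we have $m_n=1$ and $\mathcal G_n\ge-k_n\ge-C\epsilon^7$. At the other points with $s\le3L$, the upper cutoff is inactive at both $s$ and $s^*$. There (14) gives
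$$\mathcal G_n\ge m_n\big(-C\lambda+e^{-CL}(e^{c\lambda}-2)\big)\ge0,$$
provided $\lambda$ is a large multiple of $L$. We may take $\log\Lambda=O(L^2)$.

*Suppose $z_B<0$.* Define
$$m_n(s)=\exp\Big(\int_s^{3L}\frac{k_n}{\phi_n'}\Big)-1\qquad(|s|\le3L),$$
and extend it by constants. On this interval, $\mathcal G_n=|k_n|\,m_{n-1}(s^*)\ge0$. For $s\ge3L$, we have $\mathcal G_n\ge-|k_n|\ge-C\epsilon^7$.

By (5), $k_n/\phi_n'=\phi_n''/\phi_n'+1+k_nS_n'(\phi_n)$. So the integral is $O(L)$ by (14), and we may take $\log\Lambda=O(L)$.

In both cases $\log\Lambda=o(\kappa_B/\epsilon)$, because $\kappa_B\ge c$.

*Proof under (II).* Here $z_B>0$ has order $1/\mu$, and $L=O(\mu\log(1/\epsilon))$. We drop the index $n$ and write $f$ for the increasing function $f_n$. Put
$$\sigma(x)=\rho-S(x),\qquad\omega(x)=(b^2-x^2)(|x|+\epsilon),\qquad\Theta(x)=\int_0^x\frac{d\xi}{\omega(\xi)}.$$
Write $x=\phi(s)$ and $y=\phi(s^*)$. We claim that
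$$\Theta(y)-\Theta(x)\ge c.\tag{15}$$
Since $\omega$ is uniformly Lipschitz, this holds whenever $y-x\ge c\,\omega(x)$.

For $x\le0$, we have $f(y)-f(x)=\phi'+x-f(x)$. Lemma 3 gives $\phi'\ge c\epsilon$ when $|x|\le b/2$. Hence $y-x\ge c\,\omega(x)$, which proves (15) for $x\le0$.

As $\phi'\le2b$, it follows that $\sigma(x)\ge c\,\omega(x)$ for $x\le0$. The same holds for all $x$, because $\sigma$ is even. In particular $s^*>s$ everywhere.

For $x\ge0$, we now have $\phi'\ge f(x)-x$, and so $\phi'\ge c\,\omega(x)$. Thus $\Theta(y)-\Theta(x)\ge c\,\sigma(x)$. Also $\sigma(x)\ge\mu(R_{\max}-R(x))$ by (6). The two lower bounds on $\sigma$ prove (15) on $[x_0,b)$ for every fixed $x_0>0$. They prove it on all of $[0,b)$ if $R(0)<R_{\max}$.

It remains to treat $0<x\le x_0\le b/2$, where $\sigma$ is nondecreasing on $[0,x_0]$ and $\sigma(x)\le h:=1/(4\max_If')$. Suppose $y\le2x$. Then $\phi'\le x/(2h)$ on $[0,s]$. Consequently
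$$s\ge2h,\qquad\phi(s-h)\ge x/2,\qquad\phi((s-h)^*)\le x.$$
So the point $s-h$ satisfies the same assumptions as $s$. Repeating the argument eventually contradicts $s\ge2h$. Hence $y>2x$. Since also $Cy\ge\phi'\ge c\epsilon$, we obtain $y-x\ge c\,\omega(x)$. This proves (15).

Choose $s_0\in(0,L]$ with $\phi(s_0)=b-\epsilon^3$. Part (a) follows from $0<\phi'\le b-\phi$. The same inequality gives $b-\phi(s_0+1)\ge\epsilon^3/e$.

While $\phi+b$ is below a small fixed level, we have $s^*\ge s+c\mu$. Integrating the layer equation over $[s-1,s]$ then gives
$$\phi(s)+b\ge c\,\big(\phi(s+c\mu/2)+b\big).$$
After $O(L/\mu)=O(\log(1/\epsilon))$ iterations, we obtain $\phi(-2L)+b\ge\epsilon^C$.

On $[-2L,s_0+1]$ we therefore have $\phi'\ge\epsilon^C$, by Lemma 3. On the same interval, $|\Theta(\phi)|\le C\log(1/\epsilon)$ and $|(\Theta\circ\phi)'|\le\epsilon^{-C}$. Define there
$$m(s)=\exp\big(\lambda\,[\Theta(\phi(s))-\Theta(\phi(-2L))]\big),$$
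and extend it by constants.

For $s<-2L$, we have $\mathcal G\ge-k\ge-C\epsilon^7$. For the other $s\notin X_n$, both $s$ and $s^*$ lie in $[-2L,s_0+1]$. Then (15) gives
$$\mathcal G\ge m\big(-\lambda\epsilon^{-C}+\epsilon^C(e^{c\lambda}-2)\big)\ge0,$$
provided $\lambda$ is a large multiple of $\log(1/\epsilon)$. We may take $\log\Lambda=O(\log^2(1/\epsilon))$, which is $o(\kappa_B/\epsilon)$. ∎

### C.2 The advancing barrier

Work in the frame of speed $\rho$, with the extended sequence $u$ of B.3. Fix a small $\zeta>0$, and put
$$\gamma=\exp\big(-\kappa_B(\ell_2+4\zeta)/\epsilon\big),\qquad\delta=\epsilon^2\gamma,$$
$$K_1=\epsilon^{-1}[t_0+\zeta,t_1-\zeta],\qquad K_3=\epsilon^{-1}[t_2+\zeta,t_3-\zeta].$$
The middle lobe is the weakest and $\epsilon L\to0$. So the proof of Proposition 1 gives
$$u_n<0\quad\text{on }K_1\cup K_3\quad\text{for }n\le\epsilon^{-2}/\gamma.\tag{16}$$
For the same reason, with this $\delta$, the lengths of $K_1$ and $K_3$ exceed $D$ by at least $c/\epsilon$.

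We build the barrier (12) on $K_1$ if $z_B>0$, and on $K_3$ if $z_B<0$. In either case, the jump facing the middle lobe is of type $\pm$. Let $\bar s$ be the point of the other interval at distance $\zeta/\epsilon$ from its end nearest the middle lobe.

*Speeding up the jump.* Define $v$ by $v_n(s\pm\gamma m_n(s))=\phi_n(s)$. For the speed $\rho\pm\gamma$, the delayed argument corresponds to the layer parameter
$$s^*\pm\gamma\big(1+m_n(s)-m_{n-1}(s^*)\big)+O(\Lambda^2\gamma^2).$$
Since $|\phi''|\le CM$ by (5), Taylor's formula gives
$$\mathcal N_{\rho\pm\gamma}[v]_n\big(s\pm\gamma m_n(s)\big)=\gamma\,\mathcal G_n(s)+O(M\Lambda^2\gamma^2).$$
The remainder is $o(\epsilon^3\gamma)$. Thus Lemma 5 applies with $\bar\rho=\rho\pm\gamma$. We may take $\mathcal E=2\epsilon^3\gamma$ at points corresponding to parameters outside $X_n$, and $\mathcal E=C\Lambda\gamma$ at the others.

As $\delta_n\ge\epsilon^2\gamma$, the resulting $V^\pm$ has nonnegative residual in the region of Lemma 5(a), except at points corresponding to $X_n$. At those points the residual is at least $-C\Lambda\gamma$. They all lie in $\{\pm s\ge-L\}$.

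*Removing the defect.* Put $\hat z=(1+\epsilon)z_B$, and subtract from $V^\pm_n$ the function
$$\hat W_n(s)=\sqrt{\beta_n}\,\Lambda^3\gamma\,\big(e^{\hat z(s+\tau_n-s_0)}-1\big)_+.$$
It is supported in $P_n$, so the junctions in (12) are unaffected.

We use the barrier only up to distance $L$ beyond $\bar s$. In that region, $\pm s\le(\ell_2+3\zeta+o(1))/\epsilon$ relative to the jump. The choice of $\gamma$ then gives $\hat W_n\le\epsilon^7$.

Let $s\in P_n$. By Lemma 6(a), formula (10) applies. Concavity gives $\chi(\hat z)\le-\epsilon(1-\beta)$, and $\beta e^{\hat z\sigma}$ is bounded. Put $\Xi=e^{\hat z(s+\tau_n-s_0)}\ge1$. By (11), the subtraction increases the residual by at least
$$\sqrt{\beta_n}\,\Lambda^3\gamma\Big[\big(-\chi(\hat z)+O(\epsilon^2)\big)\Xi+1-\beta+O(\epsilon^2)\Big]\ge c\Lambda^3\gamma.$$

Now let $s\notin P_n$. By (9), the increase is at least $c\,\hat W_{n-1}(\tilde s)\ge0$. The points $s$ and $\tilde s$ differ by $o(1)$ from the corresponding layer parameter and its delayed argument. So if that parameter is in $X_n$, then $\tilde s$ lies in $P_{n-1}$ at distance at least $1/2$ from its endpoint. The increase is then at least $c\kappa_B\Lambda^3\gamma\ge c\Lambda^2\gamma$.

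In both cases the increase exceeds the defect $C\Lambda\gamma$. Hence the modified barrier $U$ is a supersolution on the half-line that ends at $\bar s$ and contains the two jumps.

*Conclusion.* Since $\hat W\le\epsilon^7$ and $\delta_0=\epsilon^5$, Lemma 5(c) still gives $u_{n_0}\le U_0$ in the region used. While the modified jump is at distance at least $2L$ from $\bar s$, Lemma 5(c) and (16) give
$$u_{n_0+n}<0<U_n\quad\text{on }[\bar s-L,\bar s+L].$$
This supplies the boundary condition for comparison on the half-line. So (13) continues to hold.

At step $n$, the modified jump advances toward $\bar s$ by $\gamma-C_1M\delta_n$. After $n$ steps it has advanced by at least $(1-C\epsilon)n\gamma-1$. It therefore first comes within $3L$ of $\bar s$ at some $n\le C/(\epsilon\gamma)$. By then the other jump has moved by $O(1)$.

At that step the interval in (13) overlaps the other interval in (16), because $4L<\zeta/\epsilon$. Thus $u_{n_0+n}<0$ on $\epsilon^{-1}[t_0+2\zeta,t_3-2\zeta]$. Finally,
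$$n_0+n\le\exp\big(\kappa_B(\ell_2+5\zeta)/\epsilon\big).$$
Since $\zeta$ is arbitrarily small, the proposition follows. ∎
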